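# Lipschitz Seminorms and Separation by Pairs of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel proved that a Lipschitz seminorm on an order-unit space is the Lipschitz constant for its own metric on the state space exactly when it is lower semicontinuous. We prove this, together with his stronger version for arbitrary Lipschitz seminorms, from the axioms and one separation of a point from a convex set. The convex set consists of the order intervals which meet the unit ball of the seminorm, and the two components of the separating functional are the two states required. The same argument gives the exact distance from an element to that unit ball.

&nbsp;

Connes [C] observed that metric data for a non-commutative space can be carried by a seminorm, which then defines a distance between states. Rieffel [R] developed this idea for an order-unit space $\mathcal A$ with order unit $e$ and state space $S(\mathcal A)$. In his terminology a *Lipschitz seminorm* is a seminorm $L$ on $\mathcal A$ with null space $\mathbb Re$. Its metric, which may take the value $+\infty$, is

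$$\rho_L(\mu,\nu)=\sup\{|\mu(b)-\nu(b)| : L(b)\le 1\}. \tag{0.1}$$

Each $a\in\mathcal A$, as a function on $S(\mathcal A)$, then has the Lipschitz constant

$$L_{\rho_L}(a)=\sup\{|\mu(a)-\nu(a)|/\rho_L(\mu,\nu) : \mu\ne\nu\}. \tag{0.2}$$

Rieffel's recovery theorem [R, Theorem 4.1] says that $L_{\rho_L}=L$ whenever $L$ is lower semicontinuous. More generally [R, Theorem 4.2], the unit ball of $L_{\rho_L}$ is always the norm closure of the unit ball of $L$. Our purpose is to give a simpler proof of both statements. As in [R], we assume neither that $\mathcal A$ is complete, nor that $\rho_L$ is finite, nor that $\rho_L$ gives the weak-$*$ topology. We do not treat the separate results of [R] on preduals and on the characterization of the metrics $\rho_L$.

The proof in [R], for which an idea of Weaver is acknowledged, has two parts. The bipolar theorem describes the closure of the unit ball in terms of arbitrary bounded functionals. A decomposition lemma [R, Lemma 2.1] then expresses the relevant functionals as multiples of differences of states. That lemma is a form of the Grosberg–Krein decomposition [GK]. It is obtained in [R] from Kadison's representation theorem, a Hahn–Banach extension to a space of continuous functions, and the Jordan decomposition of the resulting measure. Wu's matricial version [W, Theorem 4.4] has the same two parts. Jekel and Landry [JL, Proposition 3.7] give a direct proof for a particular family of seminorms, using the way those seminorms are defined.

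Here there is nothing to decompose. We regard a ball of $\mathcal A$ as an order interval, and hence, through its two endpoints, as a single point of $\mathcal A\oplus\mathcal A$. Separating that point from a suitable convex set produces the two states at once. Obtaining two functionals from one application of the Hahn–Banach theorem in a product is an old device of convex analysis, which also appears in proofs of decomposition theorems. What we contribute is a choice of convex set for which this one step does the work of both parts of the earlier proof.

Section 1 recalls the definitions, and Sections 2 and 3 contain the proof. Section 4 records two by-products.

## 1. Background on order-unit spaces

An order-unit space [Al] is a real partially ordered vector space $\mathcal A$ with a non-zero element $e\ge0$ having two properties. Every element lies below some positive multiple of $e$, and an element lying below all positive multiples of $e$ is $\le 0$. Its norm is characterized by

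$$\|a\|\le r\quad\Longleftrightarrow\quad -re\le a\le re \qquad (r\ge 0). \tag{1.1}$$

A state is a linear functional $\mu$ with $\mu(e)=\|\mu\|=1$. If $\mu$ is any positive linear functional, then (1.1) gives $|\mu(a)|\le\mu(e)\|a\|$. So if $\mu$ is positive and non-zero, then $\mu(e)>0$ and $\mu/\mu(e)$ is a state.

We write $\mathcal L_1=\{b\in\mathcal A: L(b)\le1\}$. Lower semicontinuity of $L$ means that $\mathcal L_1$ is norm-closed in $\mathcal A$. Since $\mathcal L_1$ spans $\mathcal A$, the denominators in (0.2) are non-zero. A quotient with infinite denominator is read as $0$, as is an empty supremum.

The only theorem which the proof uses is the basic geometric form of the Hahn–Banach theorem (see Section 2.2 of [Mg]).

**1.2 Separation Theorem.** *Let $W$ be a convex subset of a real normed space, with non-empty interior, and let $z$ be a point not in that interior. Then there is a non-zero linear functional $F$ such that $F(w)\le F(z)$ for all $w\in W$.*

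## 2. Separation by a pair of states

**2.1 Proposition.** *Let $\mathcal C$ be a convex subset of an order-unit space $\mathcal A$, with $\mathbb Re\subseteq\mathcal C$. Let $a\in\mathcal A$ be at distance $d>0$ from $\mathcal C$. Then there are states $\mu$ and $\nu$ such that*

$$\mu(b)-\nu(b)+2d\le\mu(a)-\nu(a)\qquad\text{for all } b\in\mathcal C.$$

*Proof.* In $\mathcal A\oplus\mathcal A$, with the maximum norm, consider the convex set

$$W=\{(x,y): x\le b\le y\ \text{ for some } b\in\mathcal C\}.$$

By (1.1) it contains the unit ball about $(-e,e)$, as we see by taking $b=0$. Again by (1.1), it does not contain $(a-re,a+re)$ for $0\le r<d$. Thus $(a-de,a+de)$ is not an interior point of $W$. Theorem 1.2 therefore gives linear functionals $\mu,\nu$ on $\mathcal A$, not both zero, such that

$$\mu(x)-\nu(y)\le\mu(a-de)-\nu(a+de)\qquad\text{for all }(x,y)\in W. \tag{2.2}$$

The left side is bounded above on $W$, so it is $\le0$ at any point all of whose positive multiples lie in $W$. For $c\ge0$ the points $(-c,0)$ and $(0,c)$ are of this kind, so $\mu$ and $\nu$ are positive. The points $\pm(e,e)$ are also of this kind, so $\mu(e)=\nu(e)$. This common value is strictly positive, because $\mu$ and $\nu$ are not both zero. After dividing by it, we may assume that $\mu$ and $\nu$ are states. Now put $x=y=b$ in (2.2). ∎

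## 3. The recovery theorem

The following statement comprises Theorems 4.1 and 4.2 of [R].

**3.1 Theorem** (Rieffel). *Let $L$ be a Lipschitz seminorm on an order-unit space $\mathcal A$. Then the set $\mathcal B=\{a\in\mathcal A: L_{\rho_L}(a)\le1\}$ is the norm closure of $\mathcal L_1$ in $\mathcal A$. Consequently $L_{\rho_L}$ is the largest lower semicontinuous seminorm dominated by $L$, and it defines the same metric on $S(\mathcal A)$ as $L$. In particular, $L_{\rho_L}=L$ if and only if $L$ is lower semicontinuous.*

*Proof.* By (0.2), $L_{\rho_L}$ is a supremum of continuous seminorms, so $\mathcal B$ is closed. By (0.1), $\mathcal B$ contains $\mathcal L_1$, and hence contains its closure.

Suppose that $a$ is at distance $d>0$ from $\mathcal L_1$. Apply Proposition 2.1 with $\mathcal C=\mathcal L_1$, and take the supremum over $b$. Since $\mathcal L_1=-\mathcal L_1$, we obtain states with

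$$\rho_L(\mu,\nu)+2d\le\mu(a)-\nu(a). \tag{3.2}$$

Then $\mu\neq\nu$, their distance is finite, and their quotient in (0.2) exceeds $1$. So $a\notin\mathcal B$, which proves the first assertion.

The rest follows by comparing unit balls. We have $L_{\rho_L}\le L$ because $\mathcal L_1\subseteq\mathcal B$. If $N\le L$ is a lower semicontinuous seminorm, then its unit ball is closed and contains $\mathcal L_1$. It therefore contains $\mathcal B$, and so $N\le L_{\rho_L}$. Finally, states are continuous, so the supremum in (0.1) does not change when $\mathcal L_1$ is replaced by its closure $\mathcal B$. ∎

We remark that the hypothesis on the null space was used only through $L(e)=0$. The proof also applies if $L$ is allowed the value $+\infty$ but is finite on a dense subspace, as is customary for $C^*$-algebras, since the denominators in (0.2) are then still non-zero.

## 4. Two by-products

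Inequality (3.2) says more than was needed above, and its constant is sharp.

**4.1 Corollary.** *For any Lipschitz seminorm $L$ on $\mathcal A$ and any $a\in\mathcal A$,*

$$2\operatorname{dist}(a,\mathcal L_1)=\max\{\mu(a)-\nu(a)-\rho_L(\mu,\nu):\mu,\nu\in S(\mathcal A)\}.$$

*Proof.* For any states $\mu,\nu$ and any $b\in\mathcal L_1$ we have

$$\mu(a)-\nu(a)-\rho_L(\mu,\nu)\le(\mu-\nu)(a-b)\le2\|a-b\|.$$

So no term on the right of the formula exceeds $2\operatorname{dist}(a,\mathcal L_1)$. This value is attained by the states in (3.2) if the distance is positive, and by any pair with $\mu=\nu$ if it is zero. ∎

For an ordinary metric space the corresponding fact comes from McShane's formula [Mc]. If $|f(x)-f(y)|\le\rho(x,y)+2d$ for all $x,y$, then $x\mapsto d+\inf_y\,(f(y)+\rho(x,y))$ is a $1$-Lipschitz function within $d$ of $f$. That construction relies on lattice operations, which an order-unit space need not have.

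The decomposition lemma, which was an ingredient of the earlier proof, now comes out as the case of Proposition 2.1 in which $\mathcal C$ is a hyperplane.

**4.2 Corollary** ([R, Lemma 2.1]). *Every bounded linear functional $\lambda$ on $\mathcal A$ with $\lambda(e)=0$ and $\|\lambda\|\le2$ is a difference of two states.*

*Proof.* We may assume that $\lambda\ne0$. Let $\mathcal C=\ker\lambda$, and choose $a$ with $\lambda(a)=\|\lambda\|$, so that $a$ is at distance $1$ from $\mathcal C$. Let $\mu,\nu$ be given by Proposition 2.1. Then $\mu-\nu$ is bounded above on the subspace $\mathcal C$, and so vanishes there. Hence $\mu-\nu=s\lambda$ for some real $s$. Taking $b=0$ gives $s\|\lambda\|\ge2$, so $s\ge1$. Thus

$$\lambda=\mu-\big((1-s^{-1})\mu+s^{-1}\nu\big),$$

and the term in parentheses is a state. ∎
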